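\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\zero}{\mathsf{0}}
\newcommand{\su}{\mathsf{S}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\pol}{\mathfrak{Po}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\pop}{{\downarrow}}
\newcommand{\out}{{\bullet}}
\newcommand{\construction}[1]{\begin{center}\colorbox{black!10}{\begin{minipage}{0.92\textwidth}\smallskip #1\smallskip\end{minipage}}\end{center}}

\title{Self-reference in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
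Grabmayr and Visser constructed monotonic self-referential G\"odel numberings whose syntactic operations are elementary, and asked whether polynomial time can be achieved. We construct a bijective, monotonic, self-referential numbering for which coding, concatenation, efficient numerals and the fixed points themselves are computable in linear time. Decoding takes quadratic time, and this is optimal. The same bounds hold for a strongly monotonic numbering that satisfies the Strong Diagonal Lemma. Variants of both numberings also code the standard numerals in linear time. This answers three questions of Grabmayr and Visser. We also determine exactly which numeral systems admit a monotonic self-referential numbering.
\end{abstract}

\maketitle

\section{Introduction}

An arithmetical sentence refers to itself in a particularly direct way if it contains a closed term whose value is the sentence's own code. For the usual G\"odel numberings, there are no such sentences in the basic language $\La^0$ with $\zero$, $\su$, $+$ and $\times$. They do exist for \emph{self-referential} numberings, under which every formula $A(x)$ has an instance whose code is named by the numeral substituted for $x$. One would like to know whether any of the customary requirements on codings tells these numberings apart from the usual ones.

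Self-referential numberings go back to Kripke \cite[footnote 6]{Kr75}. Constructions are given in \cite{Vi89,He07,HV14,Kr23}, and constraints that separate paradigmatic from accidental self-reference are studied in \cite{GHY23}. The closest work to ours, and to our knowledge the strongest on the present question, is that of Grabmayr and Visser \cite{GV}. Their main result is that a numbering can be self-referential for the efficient (dyadic) numerals $\overline n$ and yet \emph{monotonic}, in the sense that parts get smaller codes than wholes. They also consider Halbach's condition of \emph{strong} monotonicity. This excludes self-referential numberings, but they show that it still allows the Strong Diagonal Lemma for $\La^0$.

The numberings in \cite{GV} represent syntax by elementary functions. They are built in stages, and the fixed point produced for the $k$-th expression has more than $k$ binary digits. Its length is thus in general exponential in the length of the expression. The usual numberings, by contrast, are \emph{$\pol$-adequate}: they represent syntax by p-time functions. Grabmayr and Visser accordingly ask whether a $\pol$-adequate numbering can
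\begin{enumerate}[A.]
\item code the standard numerals in polynomial time;
\item be monotonic and self-referential;
\item be strongly monotonic and satisfy the Strong Diagonal Lemma
\end{enumerate}
(see \cite[Section 10]{GV}). We show that all three answers are positive, and that the basic operations need only linear time. Let $\Al^\ast$ be the set of strings over the alphabet of the language.

\begin{theorem}\label{main}
There are bijections $\xi_0,\xi_1\colon\Al^\ast\to\omega$, monotonic with respect to the sub-string relation, with the following properties.
\begin{enumerate}[\rm 1.]
\item For each formula $A(x)$, there is a number $n_A$ with $n_A=\xi_0(A(\overline{n_A}))$.
\item $\xi_1$ is strongly monotonic for efficient and for standard numerals. For each formula $A(x)$, there is a closed $\La^0$-term $t_A$ whose value $n_A$ is $\xi_1(A(t_A))$.
\item For both numberings, the following are computable in linear time: the code of a string from the string; the code of $\overline n$ from $n$; the code of $\alpha_1\cdots\alpha_k$ from the list of codes of $\alpha_1,\dots,\alpha_k$; and $n_A$ from $A$, given with the free occurrences of $x$ marked.
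\item For both numberings, a string is computable from its code in quadratic time.
\end{enumerate}
In particular, both numberings are $\pol$-adequate.
\end{theorem}

The difficulty is that $A(\overline n)$ may contain many copies of $\overline n$, whereas its code has room for the digits of $n$ only once. So the numbering has to compress. It must do so monotonically, and the compression must survive concatenation. In Section~\ref{sec:keys}, we construct such a compression, under which the intended self-referential sentences get codes that are much too \emph{small}. In Section~\ref{sec:shift}, we shift whole families of codes upwards so that each of these sentences lands on its target. In Section~\ref{sec:time}, we verify the time bounds and prove that the length of the fixed points and the decoding time are optimal.

In Section~\ref{sec:standard}, we modify the construction so that the standard numerals are also coded in linear time. Thus, Question A can be answered by the same numbering as Question B, or as Question C.

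In Section~\ref{sec:numerals}, we turn to arbitrary numerals. Grabmayr and Visser observed that numerals with too many sub-terms admit no monotonic self-referential numbering. We show that this is the only obstruction. We also show that Questions B and C have positive answers for every p-time system of $\La^0$-numerals.

\section{Technical Preliminaries}

We follow the terminology of \cite{GV} and recall what we need.

\subsection{Languages and Numerals}

The terms of $\La^0$ are built from $\zero$ and the variables $\mathsf v,\mathsf v',\dots$ by forming $\su t$, $(t+u)$ and $(t\times u)$. Its formul{\ae} are built from $\bot$, $\top$ and equations by $\neg,\wedge,\vee,\to,\forall,\exists$, in infix notation. We fix a language $\La\supseteq\La^0$ of finite signature, in which each new symbol is a new letter and each function symbol has an intended interpretation. Its alphabet $\Al$ has $N\geq 17$ letters. We write $|\alpha|$ for the length of a string, $\sqsubseteq$ for the sub-string relation, and $\ev(t)$ for the value of a closed term.

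As in \cite{GV}, we mark argument places by a fresh letter $\cc$. A \emph{template} is a string over $\Al\cup\{\cc\}$ in which $\cc$ occurs.

A \emph{numeral function} is an effective map $\nu$ from numbers to closed terms with $\ev(\nu(n))=n$. The standard numerals are $\underline n:=\su^n\zero$. The efficient numerals are given by
\[
\overline 0:=\zero,\qquad \overline{2n+1}:=\su(\su\su\zero\times\overline n),\qquad \overline{2n+2}:=\su\su(\su\su\zero\times\overline n).
\]
So $\overline n$ displays the dyadic digits of $n$, with the most significant digit innermost. These digits are obtained from the binary notation of $n+1$ by deleting the leading $1$ and increasing each remaining digit by one.

\begin{lemma}\label{terms}
Every closed $\La^0$-term $t$ satisfies $\ev(t)<2^{|t|}$. If two occurrences of closed $\La^0$-terms in a string overlap, then one is a sub-term occurrence of the other.
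\end{lemma}

\begin{proof}
The first claim follows by induction. A closed $\La^0$-term has the form $\su^j\zero$ or $\su^j(\cdots)$, where the displayed brackets are partners. Suppose that the occurrence $p$ starts within the occurrence $o$. As $o$ does not end in $\su$, the first letter of $p$ other than $\su$ lies in $o$. If it is a bracket, its partner lies in $o$ too. So $p$ is a sub-term occurrence of $o$.
\end{proof}

\subsection{Numberings}

A \emph{numbering} is an effective injection from $\Al^\ast$, or from the expressions of $\La$, into $\omega$. An example is the length-first numbering $\mathfrak g$ of $\Al^\ast$, which enumerates strings by length and then alphabetically. A numbering of $\Al^\ast$ is \emph{monotonic} if proper sub-strings get smaller codes. For a numbering of $\La$, this is required only of proper sub-expressions.

A monotonic $\xi$ is \emph{strongly monotonic} for $\nu$ if $m<\xi(\nu(m))$ whenever $m$ codes an expression. Every monotonic numbering of $\Al^\ast$ is strongly monotonic for standard numerals, since it satisfies $\xi(\alpha)\geq|\alpha|$.

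We call $\xi$ \emph{self-referential} for $\nu$ if each formula $A(x)$ has an $n$ with $n=\xi(A(\nu(n)))$. We say that $\xi$ satisfies the \emph{Strong Diagonal Lemma} if each $A(x)$ has a closed $\La^0$-term $t$ with $\ev(t)=\xi(A(t))$. The equation $t=\underline{\xi(A(t))}$ is then provable in the theory $\mathsf R$. Both conditions are trivial when $x$ is not free in $A$.

\subsection{Complexity}

We use deterministic multi-tape Turing machines. Numbers are written in binary, and $\ell(n)$ is the number of binary digits of $n$, with $\ell(0)=1$.

Following \cite[Section 7]{GV}, $\xi$ is \emph{$\pol$-adequate} if $n\mapsto\xi(\overline n)$ is p-time and the usual syntactic notions are p-time on $\xi$-codes. These notions are: variable, term, atomic formula, formula, sentence, free variable of, $\mathsf{PA}$-derivation of, the formation rules, and substitution. We take derivations to be lists of formul{\ae} in a usual Hilbert calculus.

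We call a bijection $\xi\colon\Al^\ast\to\omega$ \emph{feasible} if $\xi$ and $\xi^{-1}$ are p-time. Under a feasible numbering, every p-time relation or operation on strings is p-time on codes. So feasible numberings are $\pol$-adequate.

\subsection{Closing the Gaps}

We will first construct injections and then make them bijective. For this we combine the use of filler strings, as in \cite{GV}, with the resource-bounded Cantor--Bernstein argument of Berman and Hartmanis \cite{BH77}.

For $u\in\{\bot,\top\}^\ast$, let $d(u)$ be the value of $u$ as a dyadic notation, with $\bot$ for $1$ and $\top$ for $2$. Let $F$ consist of all strings $u$, $\forall u$, $u\exists$, $\forall u\exists$ for such $u$, and let $\varphi$ map them to
\[
4d(u),\quad 4d(u)+1,\quad 4d(u)+2,\quad 4d(u)+3,
\]
respectively. Then $F$ is closed under sub-strings, $\varphi\colon F\to\omega$ is a monotonic bijection, and $\ell(\varphi(\alpha))\leq|\alpha|+3$. Both $\varphi$ and $\varphi^{-1}$ are computable in linear time.

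\begin{lemma}\label{fill}
Let $f$ be a monotonic numbering of $\Al^\ast$ with all values $\equiv 3\pmod 4$, such that $\ell(f(\alpha))\geq 2|\alpha|+6$ for $\alpha\in F$. Suppose that $\ran f$ and $f(F)$ are decidable in linear time, and that $f{\restriction}F$ and its inverse are computable in linear time. Then there is a monotonic bijection $\xi\colon\Al^\ast\to\omega$ that agrees with $f$ outside $F$, such that $f(\alpha)$ and $\xi(\alpha)$ are computable from each other in linear time.

The same holds with `polynomial' in place of `linear' throughout.
\end{lemma}

\begin{proof}
Let $X$ be the least set that includes $\omega\setminus\ran f$ and is closed under $f\circ\varphi^{-1}$. Put $D:=\varphi^{-1}(X)$. Let $\xi$ agree with $\varphi$ on $D$ and with $f$ elsewhere. Since $X=(\omega\setminus\ran f)\cup f(D)$, the function $f$ maps $\Al^\ast\setminus D$ onto $\omega\setminus X$. So $\xi$ is a bijection. Also $\xi\leq f$, by the assumption on lengths.

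Let $\beta$ be a proper sub-string of $\alpha$. If $\alpha\notin D$, then $\xi(\beta)\leq f(\beta)<f(\alpha)=\xi(\alpha)$. If $\alpha\in D$, then $\beta$ is in $F$ and not of the form $\forall u\exists$. So $\varphi(\beta)\not\equiv3\pmod4$, whence $\beta\in D$ and $\xi(\beta)=\varphi(\beta)<\varphi(\alpha)=\xi(\alpha)$.

We have $y\in X$ iff either $y\notin\ran f$, or $y=f(\alpha)$ for some $\alpha\in F$ with $\varphi(\alpha)\in X$. In the second case, $\ell(\varphi(\alpha))\leq\ell(y)/2$. Hence this recursion decides $X$ in linear (polynomial) time. Given $f(\alpha)$, we can therefore decide whether $\alpha\in D$ and compute $\xi(\alpha)$. Conversely, if $y=\xi(\alpha)$, then $f(\alpha)$ is $f(\varphi^{-1}(y))$ if $y\in X$, and $y$ otherwise.
\end{proof}

\section{A Monotonic Compression of Syntax}\label{sec:keys}

We fix $i\in\{0,1\}$ and work towards $\xi_i$. The dependence on $i$ is suppressed in the notation.

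Fix $a\geq5$ with $2^a>N+1$, and code the letters of $\Al\cup\{\cc\}$ by distinct non-zero words of $a$ bits. Then fix $E=2^e$ so large that
\begin{equation}\label{choice}
E\geq 1024\,ae\qquad\text{and}\qquad E^2>5^6E+2N+6.
\end{equation}

\subsection{Keys}

Let $\tau$ be a template. Let $G_\tau$ be the number whose binary notation consists of $11$, the codes of the letters of $\tau$, and $a$ zeros. None of these notations is an initial part of another, and $\ell(G_\tau)+2\leq3a|\tau|$. We order templates by setting $\sigma<\tau$ iff $G_\sigma<G_\tau$. This is a length-first ordering.

Let $\mathfrak d$ be the five-letter string $(\su\su\zero\times$, and let $\mathfrak a:=\su\mathfrak d$. With $z:=E|\tau|$, the \emph{key} $K_\tau$ and its value $n_\tau$ are
\begin{align*}
K_\tau&:=\mathfrak a^z\;\overline{4G_\tau+1}\;)^z, & n_\tau&=(4G_\tau+2)2^z-1, &&\text{if }i=0;\\
K_\tau&:=\su\su\su\,\mathfrak d^z\;\overline{4G_\tau+1}\;)^z, & n_\tau&=(4G_\tau+1)2^z+3, &&\text{if }i=1.
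\end{align*}
Keys are closed $\La^0$-terms, and for $i=0$ we have $K_\tau=\overline{n_\tau}$. Both $K_\tau$ and $n_\tau$ are computable from $\tau$ in linear time. Our aim is to give the code $n_\tau$ to the string
\[
W_\tau:=\tau[\cc:=K_\tau].
\]

\begin{lemma}\label{keys}
Distinct occurrences of keys in a string are disjoint. All of them, with their templates, can be found in linear time.
\end{lemma}

\begin{proof}
A key contains exactly one $\zero$ that is followed by a closing bracket. We call it the centre. Reading leftwards from the centre of $K_\tau$, we meet the dyadic digits of $4G_\tau+1$ in order of decreasing significance. These spell out the self-delimiting notation of $G_\tau$. So an occurrence of a key is determined by its centre. By Lemma~\ref{terms}, overlapping occurrences are nested. They therefore share their centre and coincide.

To find the keys, we read leftwards from each $\zero$ that is followed by a closing bracket, until we have a complete template $\tau$ or a mismatch. In the first case we generate $K_\tau$ and compare, in time $O(|\tau|)$. The leftward reading never passes a closing bracket, so the parts read from different centres have linear total length. Each $\tau$ found is shorter than the part from which it was read.
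\end{proof}

Every string thus has a unique decomposition
\begin{equation}\label{decomp}
\alpha=u_0K_{\tau_1}u_1\cdots K_{\tau_r}u_r
\end{equation}
in which the \emph{stretches} $u_j$ contain no key. If $r>0$, the greatest of the $\tau_j$ is the \emph{type} of $\alpha$.

\subsection{Blocks}

A \emph{block} is either a single letter, or a non-empty string of length at most $E$ that consists of $\su$, $\zero$, $\times$ and brackets and has period $6-i$. Here, having period $\pi$ means that any two letters at distance $\pi$ are equal.

The \emph{size} $\size u$ is the least number of blocks into which $u$ can be cut. Non-empty sub-strings of blocks are blocks. Hence the minimum is attained by always cutting off the longest initial block: by induction, the $j$-th cut made in this way is never to the left of the $j$-th cut of another cutting. We introduce a new symbol for each block and write $[u]$ for the sequence of symbols of this greedy cutting.

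The slack in the following estimates will be used in Section~\ref{sec:standard}.

\begin{lemma}\label{size}
\leavevmode
\begin{enumerate}[\rm S1.]
\item If $v\sqsubseteq u$, then $\size v\leq\size u$. Moreover, $\size{uv}\leq\size u+\size v$ for all $u,v$.
\item The map $u\mapsto[u]$ is injective, and $\size u-3\leq|[u]|\leq2\size u$.
\item $|u|\leq E(2^{\size u}-1)$ and $\size u\leq2|u|+3$.
\item $\size{K_\tau}\leq30a|\tau|$.
\item If $u\in F$, then $\size u\geq|u|$. If $i=1$, then $\size{\overline m}$ is at least the number of dyadic digits of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
S1--S3 and the first part of S5 are immediate.

For S4, the numeral $\overline{4G_\tau+1}$ has fewer than $3a|\tau|$ digits and hence at most $24a|\tau|$ letters. The string $\mathfrak a^z$ (if $i=0$) or $\mathfrak d^z$ (if $i=1$) needs at most $6|\tau|$ blocks, and the last $z$ brackets need $|\tau|$ blocks. Thus $\size{K_\tau}\leq(24a+10)|\tau|\leq26a|\tau|$.

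Finally, consecutive occurrences of $\times$ in $\overline m$ are at distance $6$ or $7$. So a block of period $5$ within $\overline m$ contains at most one of them.
\end{proof}

\subsection{Programs}

We next avoid writing out repeated keys. Sharing of material appears in \cite[Section 8]{GV}, and references to earlier text are familiar from data compression \cite{ZL77}. We need references of constant average cost that are unaffected by concatenation. A stack provides them.

\construction{Let $\alpha$ be as in \eqref{decomp}. Starting with an empty stack of templates, we do the following for $j=1,\dots,r$. We pop entries as long as the top entry is smaller than $\tau_j$. Say that $d$ entries are popped. If the top entry is now $\tau_j$, we set $J_j:=\pop^d\out$. Otherwise, we push $\tau_j$ and set $J_j:=\pop^d\tau_j\out$. The \emph{program} of $\alpha$ is
\[
P(\alpha):=[u_0]J_1[u_1]\cdots J_r[u_r].
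\]}

We recover $\alpha$ by running $P(\alpha)$: a word $[u]$ prints $u$, the symbol $\pop$ pops, a template is pushed, and $\out$ prints the key of the top entry. The stack is strictly decreasing from bottom to top.

Call two indices $h\leq j$ \emph{linked} if $\tau_h=\tau_j$ and no greater template occurs between them. This yields an equivalence relation, whose classes we call \emph{chains}. An entry stays on the stack precisely until a greater template arrives. Hence $\tau_j$ is written out in $J_j$ iff $j$ is the first member of its chain.

Let $\chi(\alpha)$ be the sum, over all chains, of the length of the chain's template. Put
\[
r(\alpha):=r,\qquad \lambda(\alpha):=\textstyle\sum_j|u_j|,\qquad M(\alpha):=\max_j\size{K_{\tau_j}}.
\]
The \emph{weight} $w(\alpha)$ is $\size\alpha$ if $r=0$. Otherwise, omitting the argument $\alpha$, it is
\[
w:=\max(\size{u_0},M)+\sum_{0<j<r}\size{u_j}+\max(\size{u_r},M)+\chi+r .
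\]
The two maxima pay for the keys that may be cut when we pass to a sub-string.

\begin{lemma}\label{weight}
Let $\beta$ be a proper sub-string of $\alpha$. Then either $w(\beta)<w(\alpha)$, or $w(\beta)=w(\alpha)$ and $\lambda(\beta)<\lambda(\alpha)$.
\end{lemma}

\begin{proof}
We fix an occurrence of $\beta$ in \eqref{decomp} and show
\begin{equation}\label{wr}
w(\beta)-r(\beta)\leq w(\alpha)-r(\alpha).
\end{equation}
If $r(\alpha)=0$, this is S1. So let $r=r(\alpha)>0$ and $M=M(\alpha)$.

If $\beta$ contains no key, it lies within $u_0K_{\tau_1}$, within $K_{\tau_r}u_r$, or within some $K_{\tau_j}u_jK_{\tau_{j+1}}$. By S1, its size is at most $\size{u_0}+M$, $M+\size{u_r}$ or $2M+\size{u_j}$, respectively. This gives \eqref{wr}.

Otherwise, the keys of $\beta$ are those with indices in some interval $[h,k]$. The chains of $\beta$ are the non-empty intersections of the chains of $\alpha$ with $[h,k]$. So $\chi(\beta)\leq\chi(\alpha)$, and clearly $M(\beta)\leq M$. The first stretch of $\beta$ is a sub-string of $u_0$ if $h=1$, and of $K_{\tau_{h-1}}u_{h-1}$ if $h>1$. In both cases, the first summand of $w(\beta)$ is at most
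\[
\max(\size{u_0},M)+\sum_{0<j<h}\size{u_j}.
\]
The symmetric estimate holds at the other end, and the inner stretches of $\beta$ are $u_h,\dots,u_{k-1}$. Adding up gives \eqref{wr}.

If $r(\beta)<r(\alpha)$, then \eqref{wr} yields $w(\beta)<w(\alpha)$. If not, the two strings contain the same keys. Then $\lambda(\beta)<\lambda(\alpha)$ and $w(\beta)\leq w(\alpha)$.
\end{proof}

There are at most $\chi$ pops in $P(\alpha)$. So S2 and S3 give
\begin{equation}\label{bounds}
|P(\alpha)|\leq2w(\alpha),\qquad\lambda(\alpha)\leq E(2^{w(\alpha)}-1)<2^{4ew(\alpha)}.
\end{equation}
Conversely, $w(\alpha)=O(|P(\alpha)|+1)$, by S2 and because $M\leq30a\chi$.

By \eqref{choice}, we may identify the program symbols with non-zero digits in base $E^2$, with three digits to spare. Let $p(\alpha)$ be the number denoted by $P(\alpha)$. Then $p$ is injective and $p(\alpha)<2^{4ew(\alpha)}$. We define
\[
\gamma(\alpha):=2^{8ew(\alpha)}+2^{4ew(\alpha)}\lambda(\alpha)+p(\alpha).
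\]
By \eqref{bounds} and Lemma~\ref{weight}, $\gamma$ is a monotonic numbering with $\ell(\gamma(\alpha))=8ew(\alpha)+1$.

The point of the next lemma is that its bound does not depend on $E$.

\begin{lemma}\label{diag}
The string $W_\tau$ has type $\tau$, and $w(W_\tau)\leq63a|\tau|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{keys}, an occurrence of a key $K_\sigma$ in $W_\tau$ is either one of the substituted occurrences of $K_\tau$ or lies in a $\cc$-free part of $\tau$. In the latter case $|\sigma|<|K_\sigma|\leq|\tau|$, so $\sigma<\tau$. Hence $W_\tau$ has type $\tau$, and the substituted occurrences form a single chain.

It follows that $r\leq|\tau|$, $\lambda\leq|\tau|$, $\chi\leq2|\tau|$ and $M\leq30a|\tau|$. By S3, the sizes of the stretches add up to at most $2\lambda+3(r+1)\leq8|\tau|$. So $w\leq(60a+11)|\tau|\leq63a|\tau|$.
\end{proof}

\section{Two Numberings with Strong Diagonalisation}\label{sec:shift}

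For a template $\tau$ and $z=E|\tau|$, let
\[
I_\tau:=[\,4G_\tau2^z,\ (4G_\tau+4)2^z\,).
\]
This interval contains $n_\tau$. The binary notation of each of its elements begins with that of $G_\tau$, and so with $11$. If $\sigma<\tau$, then $I_\sigma$ lies entirely below $I_\tau$.

\construction{The \emph{regular code} of $\alpha$ is $\reg(\alpha):=2^{2\ell(\gamma(\alpha))+3}+4\gamma(\alpha)+3$. We call $\alpha$ \emph{small} if it has a type $\tau$ and $\reg(\alpha)<n_\tau$. We set
\[
f(\alpha):=\begin{cases} n_\tau+4\bigl(\gamma(\alpha)-\gamma(W_\tau)\bigr)&\text{if $\alpha$ is small of type $\tau$;}\\ \reg(\alpha)&\text{if $\alpha$ is not small.}\end{cases}
\]}

The function $\reg$ is a monotonic numbering, and
\begin{equation}\label{reglength}
\ell(\reg(\alpha))=2\ell(\gamma(\alpha))+4=16ew(\alpha)+6.
\end{equation}
Regular codes begin with $10$, so they avoid all the $I_\tau$. Thus, if $\alpha$ has type $\tau$, then $\reg(\alpha)$ lies below $I_\tau$ if $\alpha$ is small, and above $I_\tau$ if it is not.

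\begin{lemma}\label{fixed}
We have $f(W_\tau)=n_\tau$. If $\alpha$ is small of type $\tau$, then $f(\alpha)\in I_\tau$.
\end{lemma}

\begin{proof}
Let $z=E|\tau|$. By \eqref{choice}, \eqref{reglength} and Lemma~\ref{diag},
\[
\ell(\reg(W_\tau))\leq1008\,ae|\tau|+6\leq z<\ell(n_\tau).
\]
So $W_\tau$ is small of type $\tau$, and $f(W_\tau)=n_\tau$.

If $\alpha$ is small of type $\tau$, then $2\ell(\gamma(\alpha))+4\leq\ell(n_\tau)\leq3a|\tau|+z\leq2z$. Hence $4\gamma(\alpha)<2^z$. This applies to $W_\tau$ as well, so $|f(\alpha)-n_\tau|<2^z$. The claim follows since $(4G_\tau+1)2^z\leq n_\tau<(4G_\tau+2)2^z$.
\end{proof}

\begin{lemma}\label{mono}
The function $f$ is a monotonic numbering with all values $\equiv3\pmod4$.
\end{lemma}

\begin{proof}
The congruence holds because $n_\tau\equiv3\pmod 4$. The $I_\tau$ are disjoint from each other and from $\ran\reg$. Since $\gamma$ is injective, so is $f$. By Lemma~\ref{fixed}, we also have $\reg\leq f$.

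Let $\beta$ be a proper sub-string of $\alpha$. If $\beta$ is not small, then
\[
f(\beta)=\reg(\beta)<\reg(\alpha)\leq f(\alpha).
\]
Suppose that $\beta$ is small of type $\sigma$. Then $\alpha$ has a type $\tau\geq\sigma$. If $\alpha$ is not small, or if $\tau>\sigma$, then $f(\alpha)$ lies above $I_\sigma$, which contains $f(\beta)$. In the remaining case, $f(\alpha)-f(\beta)=4(\gamma(\alpha)-\gamma(\beta))>0$.
\end{proof}

\begin{lemma}\label{large}
If $\alpha\in F$, then $\ell(f(\alpha))\geq2|\alpha|+6$. If $i=1$, then $m<f(\overline m)$ for all $m$.
\end{lemma}

\begin{proof}
Strings in $F$ contain no key. If $i=1$, neither does $\overline m$, since it does not contain $\su\su\su$. So these strings get their regular codes, and their weights are their sizes. Now apply \eqref{reglength} and S5, noting that a number with $d$ dyadic digits is smaller than $2^{d+1}$.
\end{proof}

\section{Time Bounds}\label{sec:time}

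\subsection{Upper Bounds}

We compute with programs, without printing repeated keys. Note that $u$ and $[u]$ are computable from each other in linear time.

\begin{lemma}\label{programs}
Each of the following can be done in linear time:
\begin{enumerate}[\rm a.]
\item computing $P(\alpha_1\cdots\alpha_k)$ from the list $P(\alpha_1),\dots,P(\alpha_k)$;
\item computing $P(\alpha)$ from $\alpha$, and $P(W_\tau)$ from $\tau$;
\item deciding whether a word is the program of some string;
\item computing $\gamma(\alpha)$, and the type of $\alpha$ if it has one, from $P(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We print the stretches of the $\alpha_j$ and join those that become adjacent. We search the joined stretches for keys and encode the remaining pieces. By Lemma~\ref{keys}, we have now located all keys of $\alpha_1\cdots\alpha_k$. Each comes either with an explicit template or with an old instruction $\pop^d\out$, and these data have linear total length. It remains to perform the stack procedure.

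Consider a key with an old instruction $\pop^d\out$. The preceding member of its chain lies in the same $\alpha_j$. The entry used for that member is still on the stack, and the entries above it depend only on the keys in between. So the new instruction is again $\pop^d\out$, and we pop $d$ entries without making any comparison.

Consider a key with an explicit template $\tau$. Comparing $\tau$ with the top entry $\sigma$ takes time $O(\min(|\sigma|,|\tau|))$, because the ordering is length-first. If $\sigma$ is popped, we charge the comparison to $\sigma$. The last comparison and the push are charged to $\tau$. Every entry stems from an explicit template and is popped at most once. So the total time is linear.

(b) For the first claim, apply (a) to the letters of $\alpha$. For the second, write $\tau=y_0\cc y_1\cdots\cc y_k$ with $\cc$-free $y_j$. Let $d_j$ be the height of the stack left by $P(y_j)$. All keys in the $y_j$ have templates smaller than $\tau$, so
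\[
P(W_\tau)=P(y_0)\,\pop^{d_0}\tau\out\;P(y_1)\,\pop^{d_1}\out\;\cdots\;P(y_{k-1})\,\pop^{d_{k-1}}\out\;P(y_k),
\]
where $\tau$ is written out just once.

(c) We check that the word has the form $[u_0]J_1\cdots J_r[u_r]$, with key-free $u_j$ and with each $J_j$ of the form $\pop^d\out$ or $\pop^d\tau\out$. We then execute its stack operations, rejecting if an empty stack is popped or read. At each $\pop^d\tau\out$, we check that the popped entries are smaller than $\tau$ and that the remaining top entry, if any, is greater. This takes linear time, as in (a).

Programs pass these tests. Conversely, if the tests are passed, the stack is strictly decreasing throughout, so each $J_j$ is the instruction prescribed by our procedure. By Lemma~\ref{keys}, the printed string has no keys other than the printed ones. So the word is its program.

(d) Every template of $\alpha$ is written out somewhere in $P(\alpha)$. From these occurrences we obtain the type, $\chi$ and $M$. The remaining summands of $w$ are found by counting. Since $w=O(|P(\alpha)|+1)$, we may work in unary. We compute $\lambda$ with a binary counter and then write down the binary notation of $\gamma(\alpha)$.
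\end{proof}

\begin{lemma}\label{translate}
$P(\alpha)$ and $f(\alpha)$ are computable from each other in linear time, and $\ran f$ is decidable in linear time.
\end{lemma}

\begin{proof}
From $P(\alpha)$ we compute $\gamma(\alpha)$ and $\reg(\alpha)$. If $\alpha$ has a type $\tau$, then $|\tau|\leq|P(\alpha)|$, so Lemma~\ref{programs} also gives $n_\tau$ and $\gamma(W_\tau)$ in linear time. This yields $f(\alpha)$.

Conversely, let $y=f(\alpha)$. If $y$ begins with $10$, we read off $\gamma(\alpha)$. If it begins with $11$, we read off $\tau$, compute $n_\tau$ and $\gamma(W_\tau)$, and solve for $\gamma(\alpha)$. The lower half of the binary notation of $\gamma(\alpha)$ gives $P(\alpha)$.

For arbitrary $y$, this procedure either fails or produces a candidate program. We test the candidate by Lemma~\ref{programs}(c), compute its $f$-code, and compare with $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
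From $P(\alpha)$ we can decide in linear time whether $\alpha\in F$, and print $\alpha$ if so, since strings in $F$ contain no key. By Lemmas~\ref{mono}, \ref{large}, \ref{programs} and \ref{translate}, the hypotheses of Lemma~\ref{fill} hold. Let $\xi_i$ be the resulting monotonic bijection.

It agrees with $f$ on all strings that contain $\zero$. For $A$ with $x$ free, take $\tau:=A[x:=\cc]$, $t_A:=K_\tau$ and $n_A:=n_\tau$. Then (1) and (2) follow from Lemmas~\ref{fixed} and \ref{large}.

Since $\xi_i(\alpha)$ and $P(\alpha)$ are computable from each other in linear time, (3) follows from Lemma~\ref{programs} and the fact that $\overline n$ is computable from $n$ in linear time. Finally, each symbol of a program $P$ prints $O(|P|)$ letters. So $P$ can be run in time $O(|P|^2)$, which gives (4).
\end{proof}

\subsection{Optimality}

Linear time is needed just to read the input. The next theorem shows that the length of the fixed points and the decoding time cannot be improved either, even if monotonicity is dropped.

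\begin{theorem}\label{optimal}
Let $\xi$ be any numbering. Suppose that each $A(x)$ has a closed $\La^0$-term $t_A$ with value $n_A=\xi(A(t_A))$.
\begin{enumerate}[\rm 1.]
\item $\ell(n_A)=\Omega(|A|)$ for infinitely many $A$.
\item $\xi$ cannot be decoded in linear time.
\item If $\ell(n_A)=O(|A|)$, then decoding $n$ takes time $\Omega(\ell(n)^2)$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $u\in\{\bot,\top\}^k$, let $A_u$ be the conjunction of $k$ copies of $x=x$ and the $k$ letters of $u$. Then $|A_u|=\Theta(k)$. The $2^k$ sentences $A_u(t_{A_u})$ are distinct, so one of them has a code $n$ with $\ell(n)\geq k$. This proves (1).

By Lemma~\ref{terms}, the term in this sentence has at least $\ell(n)$ letters. So the sentence has at least $k\ell(n)$ letters, which proves (2). Under the hypothesis of (3), we have $k=\Omega(\ell(n))$, so the sentence has $\Omega(\ell(n)^2)$ letters.
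\end{proof}

\section{Standard Numerals}\label{sec:standard}

No numbering can both code $\underline n$ in polynomial time and be decodable in polynomial time, since $|\underline n|=n+1$. So, to answer Question A, we must give up clause (4) of Theorem~\ref{main}. Everything else can be kept.

\begin{theorem}\label{standard}
There are $\pol$-adequate monotonic bijections $\xi_0^\ast,\xi_1^\ast\colon\Al^\ast\to\omega$ that satisfy clauses \textup{(1)--(3)} of Theorem~\ref{main}, and for which $n\mapsto\xi_i^\ast(\underline n)$ is computable in linear time.
\end{theorem}

\begin{proof}
A \emph{long run} of $u$ is a maximal run of at least three $\su$'s. Let $u^-$ result from cutting each long run down to length $3$. Let $\rho(u)$ be the sum of $\ell(j)$ over the long runs $\su^j$ of $u$. The \emph{short form} of $u$ is $u^-$ with each long run annotated by its original length in binary. We put
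\[
\size u^\ast:=\size{u^-}+\rho(u)+3.
\]
We let $[u]^\ast$ be $[u^-]$ followed by the binary lengths of the long runs, each with an end marker. This uses the three spare program symbols. We now repeat the construction with $\size\cdot^\ast$ and $[\cdot]^\ast$.

\emph{The estimates.} If $v\sqsubseteq u$, then $v^-\sqsubseteq u^-$ and $\rho(v)\leq\rho(u)$. For arbitrary $u,v$, the string $(uv)^-$ consists of $u^-$ and a final part of $v^-$. Moreover, $\rho(uv)\leq\rho(u)+\rho(v)+3$, since at most two runs merge. This gives S1. S2 and S3 follow directly from the definitions. For keys we have $K_\tau^-=K_\tau$ and $\rho(K_\tau)\leq2$, so $\size{K_\tau}^\ast\leq26a|\tau|+5\leq30a|\tau|$. The strings in S5 have no long runs, so S5 is inherited.

The rest of Sections~\ref{sec:keys} and \ref{sec:shift} uses only S1--S5 about sizes and stretch codes. Those results therefore hold unchanged.

\emph{The algorithms.} In Section~\ref{sec:time}, we keep stretches in short form instead of printing them. The short form of $u$ and $[u]^\ast$ are computable from each other in linear time. The initial run of $\su$'s in a key has length at most $3$, and its other runs have length at most $2$. So the keys of $u$ can be found by searching $u^-$, and splitting off a key subtracts at most $3$ from the length of one run.

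Joining stretches and computing $\lambda$ now require summing lists of binary numbers. This takes time linear in the length of the list, since each step of a carry beyond the current summand clears a $1$ in the accumulator. Hence Lemmas~\ref{programs} and \ref{translate} persist, and Lemma~\ref{fill} gives $\xi_i^\ast$ with (1)--(3). The program of $\underline n$ is $[\su^n\zero]^\ast$, which is computable from $n$ in linear time.

\emph{Adequacy.} The code $\xi_i^\ast(\alpha)$ and the short form of $\alpha$ are computable from each other in polynomial time, by way of the program. So it suffices to treat short forms. We regard each maximal run $\su^j$ as a single unary function symbol with binary index $j$. The usual algorithms then decide the syntactic categories and the free variables, and perform the formation rules and substitution. Afterwards, we merge adjacent runs by adding their indices. Two strings are equal iff their short forms are.

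These operations suffice to check derivations, once we can decide whether $B=A[x:=t]$ for some term $t$ that is not given. If $x$ is not free in $A$, this is a test of equality. Otherwise, let $y$ be the part of $A$ before the first free occurrence of $x$. The only candidate for $t$ is the longest term that follows the initial part $y$ in $B$. We find its short form by comparing from the left, subtracting indices if $y$ ends inside a run of $B$. We then substitute and compare.
\end{proof}

\section{Other Naming Devices}\label{sec:numerals}

\subsection{Arbitrary Numerals}

Let $\st(t)$ be the number of distinct proper sub-terms of $t$. Necessity in the following theorem is due to Grabmayr and Visser \cite[Section 3.2]{GV}. For sufficiency, we use a construction by stages like theirs, but search for the fixed points instead of prescribing them.

\begin{theorem}\label{iff}
Let $\nu$ be a numeral function for $\La$. There is a monotonic numbering of $\La$ that is self-referential for $\nu$ iff $n-\st(\nu(n))$ is unbounded above.
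\end{theorem}

\begin{proof}
Suppose that $n-\st(\nu(n))<b$ for all $n$. Let $A(x)$ be $x=x$ preceded by $b$ negations. Then $A(\nu(n))$ has more than $n$ proper sub-expressions, so no monotonic numbering gives it the code $n$.

Conversely, let $B_0,B_1,\dots$ effectively enumerate the expressions of $\La$ with $\cc$ as an extra constant. Before stage $k$, we have coded a finite set $D$ of $\La$-expressions, closed under sub-expressions, by numbers below some $b$. We search for an $n$ with
\[
\nu(n)\notin D\qquad\text{and}\qquad n-\st(\nu(n))\geq b+|B_k|.
\]
The search succeeds, since the inequality holds infinitely often and $\nu$ is injective.

The expression $W:=B_k[\cc:=\nu(n)]$ has at most $\st(\nu(n))+|B_k|\leq n-b$ sub-expressions. We list those outside $D$ in length-first order and give them consecutive codes ending with $n$. All these codes exceed $b$, so injectivity and monotonicity are preserved. If $\cc$ occurs in $B_k$, then $W\notin D$, and $W$ gets the code $n$. Every $\La$-expression is some $B_k$ and so is eventually coded.
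\end{proof}

One cannot add $\pol$-adequacy to this theorem.

\begin{example}
Let $\nu(n):=(\underline{n-s}+\underline s)$, where $s:=\lfloor\log_2(n+1)\rfloor$. For large $n$ we have $n-\st(\nu(n))=s-1$, so Theorem~\ref{iff} applies. Let $\xi$ be any monotonic numbering that is self-referential for $\nu$. Infinitely many $n$ code a sentence containing $\nu(n)$. For such $n$, the numerals $\underline0,\dots,\underline{n-s}$ have codes below $n$, which leaves only $s-1$ further numbers below $n$. If $m\mapsto\xi(\overline m)$ were p-time, then for large $n$ the $s$ further terms $\overline1,\dots,\overline s$ would all have codes below $n$. So $\xi$ is not $\pol$-adequate.
\end{example}

\subsection{Polynomial-Time Numerals}

If $\xi$ is feasible, then $\xi\circ\nu$ is p-time iff $\nu$ is. So the next theorem covers all $\La^0$-numerals that a feasible numbering can code in polynomial time.

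\begin{theorem}\label{allptime}
Let $\nu$ be a p-time numeral function with values in $\La^0$. There is a feasible monotonic numbering of $\Al^\ast$ that is self-referential for $\nu$. There is also a feasible numbering of $\Al^\ast$ that is strongly monotonic for $\nu$ and satisfies the Strong Diagonal Lemma.
\end{theorem}

For the second claim, we need fixed point terms that do not accidentally create large numerals.

\begin{lemma}\label{avoid}
Let $\nu$ be as in the theorem, let $z\geq10$, and let $\tau$ be a template with $|\tau|<z$. In time polynomial in $z$, we can find a closed $\La^0$-term $t$ of value $2^z-1$ such that $\nu(m)\sqsubseteq\tau[\cc:=t]$ implies $m<3\cdot2^{z-2}$.
\end{lemma}

\begin{proof}
For $0\leq j\leq z^2$, put
\[
s_j:=\bigl(\,\overline{2^{z-1}+j}+\overline{2^{z-1}-1-j}\,\bigr).
\]
Call $j$ \emph{bad} if $\nu(m)\sqsubseteq\tau[\cc:=s_j]$ for some $m\geq3\cdot2^{z-2}$. This is decidable in polynomial time, by evaluating all sub-strings that are closed $\La^0$-terms and applying $\nu$ to the values.

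The proper sub-terms of $s_j$ have values at most $2^{z-1}+z^2<3\cdot2^{z-2}$. Closed $\La^0$-terms within $\tau$ have values below $2^{z-1}$. So, by Lemma~\ref{terms}, a witness to badness has the form $\nu(m)=u[\cc:=s_j]$, where $u\sqsubseteq\tau$ is a term containing $\cc$.

For fixed $u$, the terms $u[\cc:=s_j]$ are distinct and all have the same value. At most one of them is therefore a $\nu$-numeral. There are at most $z^2$ choices of $u$, so some $j$ is not bad. We take $t:=s_j$ for the least such $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allptime}]
List the templates in length-first order as $\sigma_0,\sigma_1,\dots$, so that $|\sigma_k|\leq k+1$. For a constant $z_0\geq10$, put $z_{k+1}:=2^{z_k}$ and $m_k:=2^{z_k}-1$. Note that $z_k\geq2|\sigma_k|+6$. For the first claim, let $t_k:=\nu(m_k)$. For the second, obtain $t_k$ from Lemma~\ref{avoid}, applied to $z_k$ and $\sigma_k$.

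The string $V_k:=\sigma_k[\cc:=t_k]$ is computable in time polynomial in $z_k$. Its length is at most $q(z_k)$, for a polynomial $q$ that does not depend on $z_0$. We choose $z_0$ such that $8(q(z)^2+1)\leq2^{z-2}$ for all $z\geq z_0$. With Lemma~\ref{terms}, this gives
\begin{equation}\label{sparse}
z_k\leq|V_k|<z_{k+1}.
\end{equation}

\construction{Let $h_k$ assign to the sub-strings of $V_k$, in length-first order, the numbers $\dots,m_k-16,m_k-8,m_k$. Let $h(\alpha):=256(\mathfrak g(\alpha)+1)+3$ for all strings $\alpha$. We take $f'(\alpha)$ to be the least of $h(\alpha)$ and those $h_k(\alpha)$ that are defined.}

Since $V_k$ has at most $q(z_k)^2+1$ sub-strings, the values of $h_k$ lie in $[3\cdot2^{z_k-2},2^{z_k})$. They are $\equiv7\pmod8$, whereas those of $h$ are $\equiv3\pmod8$. So all ranges are disjoint and $f'$ is injective. Each of $h$ and the $h_k$ is monotonic on a domain closed under sub-strings. Hence $f'$ is monotonic.

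We have $\ell(h(\alpha))\geq2|\alpha|+6$, since $\mathfrak g(\alpha)\geq16^{|\alpha|-1}$ for non-empty $\alpha$. By \eqref{sparse}, it follows that $h(V_k)>m_k$. Also, $h_j(V_k)$ is undefined for $j<k$, and exceeds $m_k$ if it is defined for $j>k$. Thus
\[
f'(V_k)=m_k=\ev(t_k).
\]
In the second case, moreover, $f'(\nu(m))>m$ for all $m$. Indeed, $h(\nu(m))>m$ by Lemma~\ref{terms}, and $h_k(\nu(m))>m$, where defined, by Lemma~\ref{avoid}.

To compute $f'(\alpha)$, we need only consider those $k$ with $z_k\leq\ell(h(\alpha))$. So $f'$ is p-time. A number $y$ has at most one candidate preimage, obtained by inverting $h$ or the $h_k$ with $z_k=\ell(y)$. We test the candidate by applying $f'$. So $\ran f'$ and the inverse of $f'$ are p-time.

Finally, a sub-string of $V_k$ that belongs to $F$ is a sub-string of $\sigma_k$. Hence $\ell(f'(\alpha))\geq2|\alpha|+6$ on $F$. The polynomial version of Lemma~\ref{fill} gives a feasible monotonic bijection. It agrees with $f'$ on the $V_k$ and on all $\nu$-numerals, as these contain $\zero$.
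\end{proof}

\section{Summary and Perspectives}

Self-referential numberings are compatible with bijectivity, with monotonicity for sub-strings, and with linear time for coding, concatenation and both kinds of numerals. The same holds for the Strong Diagonal Lemma for $\La^0$ together with strong monotonicity. What self-reference does force is compression, and Theorem~\ref{optimal} measures how much. The inconsistency arguments for type-free truth theories in \cite[Section 9]{GV} use only the fixed points. So they apply to our numberings as well, and cannot be blocked by requiring $\pol$-adequacy.

The fourth question of \cite{GV}, on the regularity of a particular length-first numbering, is not treated here. Our results also leave the following question. The fixed points of Theorem~\ref{allptime} grow like towers of exponentials, whereas those of Theorem~\ref{main} have linear length. For which p-time numeral functions is there a feasible monotonic self-referential numbering whose fixed points can be found in polynomial time?

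\end{document}
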